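\documentclass[12pt,a4paper,leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\PCob}{{\underline\Omega}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\bl}{\mathrm{Bl}}
\newcommand{\wtil}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\title{Base independence of algebraic cobordism\\ from a single blow up}
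\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Annala's theorem that the bivariant algebraic $A$-cobordism groups do not depend on the base ring $A$. These groups are obtained from universal precobordism by imposing the snc relations, which are the only part of their presentation that involves $A$. We show that these relations already hold in universal precobordism, so that the two theories are equal. The geometric input is one double point relation, given by a divisor in a classical deformation to the normal cone. The same relation identifies cobordism with precobordism on divisorial derived schemes.
\end{abstract}

\tableofcontents

\section{Introduction}

Over a field of characteristic $0$, the algebraic bordism of Levine and Morel \cite{LM} can be presented by smooth varieties modulo double point relations, as Levine and Pandharipande showed in \cite{LP}. Following Lowrey and Sch\"urg \cite{LS}, one extends the theory to other bases by allowing quasi-smooth derived schemes as cycles. For a Noetherian ring $A$ of finite Krull dimension, such cycles modulo derived double point relations form the universal precobordism $\PCob^*_A$ of Annala and Yokura \cite{AY}.

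In this theory a simple normal crossing (snc) divisor $D$ in a smooth $A$-scheme has two candidates for its fundamental class. One is the cycle $[D \to D]$, and the other is assembled from the strata of $D$ using the formal group law. The \emph{snc relations} equate the two, and imposing them yields the bivariant algebraic $A$-cobordism $\Omega^*_A$ of \cite{An-pre}. Because these relations refer to smoothness over $A$, the quotient appears to depend on $A$. Annala proved in \cite{An-base} that it does not.

\subsection{Summary of results}

Our aim is a simpler proof of that theorem, which is Corollary 3.8 of \cite{An-base}.

\begin{thm*}[Corollary \ref{BaseIndCor}]
Let $A$ and $B$ be Noetherian rings of finite Krull dimension, and let $X \to Y$ be a morphism both of quasi-projective derived $A$-schemes and of quasi-projective derived $B$-schemes. Then
$$\Omega^*_A(X \to Y) = \Omega^*_B(X \to Y).$$
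\end{thm*}

\noindent The proof in \cite{An-base} finds a second description of the bivariant ideal of snc relations. It constructs universal divisors over products of four projective spaces, defines a new bivariant ideal in terms of maps to them, and proves two inclusions, one of them by a double induction. We need no such description, because the ideal is zero.

\begin{thm*}[Theorem \ref{SNCThm}]
Let $A$ be a Noetherian ring of finite Krull dimension. Then the snc relations hold in $\PCob^*_A$, and hence $\Omega^*_A = \PCob^*_A$.
\end{thm*}

\noindent Base independence follows, since $A$ plays no role in the presentation of $\PCob^*_A(X \to Y)$. To prove the theorem, we consider a sum of divisors $D = S+T$ on $W$. We deform $W$ to the normal cone of $S$, pull back $D$, and remove one copy of the exceptional divisor. The result is a double point cobordism lying over $D$, and it expresses $[D] - [T]$ as a multiple of $[S]$ (Proposition \ref{ResidualProp}). An snc divisor can then be built up one component at a time. Beyond formal properties, the only result about $\PCob^*_A$ that we quote is the existence of its formal group law, which is needed even to state the snc relations. No result of \cite{An-base} is used in the proof of either theorem above.

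The article \cite{An-base} goes on to extend both theories to divisorial derived schemes. As a supplement, we show in Theorem \ref{DivisorialThm} that these extensions agree as well.

Several of the ideas have antecedents. Lowrey and Sch\"urg suggested in \cite[Remark 3.21]{LS} that some form of the double point relations should give the correct fundamental classes of snc divisors. On the other hand, the introduction of \cite{An-pre} expects $\PCob^*_A$ to be missing relations, and the later accounts \cite{An-thesis, An-spivak} still construct cobordism as a further quotient of precobordism. We know of no earlier proof that the two are equal. Applying the double point relation to a deformation to the normal cone is how Levine and Pandharipande obtain their blow up relation in \cite{LP}. What we add is the choice of a divisor in that deformation which keeps the cobordism over $D$. The reduction of the snc relations to the case of two divisors is due to Annala \cite[Lemma 3.5]{An-base}, and our induction is a shortened form of it. The use of tautological sections in Lemma \ref{SquareLem} is borrowed from \cite[Construction 3.2]{An-base}.

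\subsection{Conventions}

Throughout, $A$ is a Noetherian ring of finite Krull dimension and $pt = \Spec(A)$. Derived schemes are separated and Noetherian. Fibres, fibre products, intersections and vanishing loci $Z(s)$ are derived. An \emph{effective Cartier divisor} is always one in the classical sense, on a classical scheme. We write $\Pb^1 \times X$ for the projective line over $X$. Pullbacks of line bundles and cohomology classes are usually omitted from the notation. Numbered references are to arXiv versions where these exist.

\section{Background}

\subsection{Virtual Cartier divisors}

A \emph{virtual Cartier divisor} $P$ on a derived scheme is the vanishing locus of a section $s_P$ of a line bundle $\Oc(P)$; see \cite{KR}. Such divisors can be restricted along any morphism, and their sum is $P + Q := Z(s_P \otimes s_Q)$.

A morphism from a derived scheme to a closed subscheme is not determined by its composite with the embedding. The following lemma is therefore not quite a tautology.

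\begin{lem}\label{SquareLem}
Let $P$ and $Q$ be effective Cartier divisors on a scheme $N$, possibly with common components. Then the square of projections and inclusions
$$
\begin{tikzcd}
P \cap Q \arrow{r} \arrow{d} & Q \arrow[hook]{d} \\
P \arrow[hook]{r} & P+Q
\end{tikzcd}
$$
commutes up to homotopy.
\end{lem}
\begin{proof}
Let $N'$ be the total space of $\Oc(P) \oplus \Oc(Q)$, and let $a$ and $b$ be the tautological sections of $\Oc(P)$ and $\Oc(Q)$ on $N'$. Locally these are the fibre coordinates. Hence $Z(a) \cap Z(b)$, $Z(a)$, $Z(b)$ and $Z(ab)$ are classical closed subschemes of $N'$, and their inclusions form a commutative square over $N'$. Its derived pullback along $(s_P, s_Q): N \to N'$ is the square in the statement.
\end{proof}

\subsection{Bivariant algebraic cobordism over $A$}

Here we collect the definitions, which are those of \cite{AY, An-pre} as recalled in \cite[Section 2.2]{An-base}.

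\begin{defn}\label{PrecobDef}
Let $X \to Y$ be a morphism of quasi-projective derived $A$-schemes. The group $\PCob^*_A(X \to Y)$ has a generator $[V \to X]$ for each equivalence class of projective derived $X$-schemes $V$ that are quasi-smooth over $Y$. It is graded by the negative of the relative virtual dimension of $V \to Y$. The relations are additivity in disjoint unions and the \emph{double point relations}
\begin{equation}\label{DPEq}
[C_0 \to X] = [C' \to X] + [C'' \to X] - [\Pb_{C' \cap C''}(\Oc(C') \oplus \Oc) \to X].
\end{equation}
Here $C \to \Pb^1 \times X$ is projective, $C \to \Pb^1 \times Y$ is quasi-smooth, $C_0$ is the fibre over $0$, and the fibre over $\infty$ is a sum $C' + C''$ of virtual Cartier divisors on $C$.
\end{defn}

These groups form a bivariant theory, with pushforwards given by composition, and pullbacks and the product $\bullet$ given by fibre products. We only need a small part of this structure. The group $\PCob^A_*(X) := \PCob^{-*}_A(X \to pt)$ is a module over the commutative $\PCob^*_A(pt)$-algebra $\PCob^*_A(X) := \PCob^*_A(X \to X)$, and pushforward along a projective morphism $V \to X$ is $\PCob^*_A(X)$-linear (the projection formula).

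A line bundle $\Ls$ on $X$ has an \emph{Euler class} $e(\Ls) := [Z(s) \to X] \in \PCob^1_A(X)$. It does not depend on the section $s$, by (\ref{DPEq}) applied to a pencil of sections with $C'' = \emptyset$. The projection formula then gives
\begin{equation}\label{SectEq}
e(\Ls) \bullet [V \to X] = [Z(s) \to X]
\end{equation}
for every cycle $[V \to X]$ and every section $s$ of $\Ls \vert_V$.

By \cite[Theorem 3.4 and Lemma 4.2]{An-chern}, these Euler classes are nilpotent, and there is a commutative formal group law
$$F(x,y) = x +_F y = x + y + \sum_{i,j \geq 1} a_{ij} x^i y^j$$
over $\PCob^*_A(pt)$ with $e(\Ls_1 \otimes \Ls_2) = F\big(e(\Ls_1), e(\Ls_2)\big)$ for all line bundles $\Ls_1, \Ls_2$ on a quasi-projective derived $A$-scheme. We define a power series $U$ by
\begin{equation}\label{UEq}
F(x,y) = y + x \, U(x,y).
\end{equation}

For $I \subset \{1,\dots,r\}$ put $x^I := \prod_{i \in I} x_i$. Sorting monomials by the variables that occur in them, we can write any power series $G(x_1,\dots,x_r)$ without constant term uniquely as
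$$G = \sum_{I \neq \emptyset} x^I G_I,$$
where $G_I$ involves only the $x_i$ with $i \in I$.

\begin{defn}\label{CobDef}
An \emph{$A$-snc divisor} on a smooth quasi-projective $A$-scheme $W$ is a sum $D = n_1 D_1 + \cdots + n_r D_r$ of connected effective Cartier divisors, with $n_i > 0$, such that each $D_I := \bigcap_{i \in I} D_i$ is smooth over $A$ of the expected dimension. Put $e_i := e(\Oc(D_i)) \in \PCob^1_A(D)$. For $G \in \PCob^*_A(pt)[[x_1,\dots,x_r]]$ without constant term, put
$$\zeta(G) := \sum_{I \neq \emptyset} G_I(e_1,\dots,e_r) \bullet [D_I \to D] \in \PCob^A_*(D).$$
The \emph{snc relation} of $D$ is
\begin{equation}\label{SNCEq}
[D \to D] = \zeta\big([n_1]_F \cdot x_1 +_F \cdots +_F [n_r]_F \cdot x_r\big),
\end{equation}
where $[n]_F \cdot x$ is the $n$-fold formal sum of $x$. \emph{Bivariant algebraic $A$-cobordism} $\Omega^*_A$ is the quotient of $\PCob^*_A$ by the bivariant ideal generated by the differences of the two sides of (\ref{SNCEq}), for all $A$-snc divisors.
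\end{defn}

By the projection formula, the right hand side of (\ref{SNCEq}) is the class denoted by $\zeta_{W,D}$ in \cite{An-base}.

\section{Bivariant algebraic cobordism is precobordism}

This section contains the proofs. In Section \ref{ResidualSubSect} we compute the fundamental class of a sum of two divisors, and in Section \ref{BaseIndSubSect} we deduce the snc relations and base independence. Section \ref{DivisorialSubSect}, which is not needed for these results, treats divisorial derived schemes.

\subsection{The class of a sum of two divisors}\label{ResidualSubSect}

Fix effective Cartier divisors $S$ and $T$ on a smooth quasi-projective $A$-scheme $W$, and let $D := S+T$. We allow $S$ and $T$ to have common components.

\begin{cons}\label{DefCons}
Let $M := \bl_{\infty \times S}(\Pb^1 \times W)$ be the classical deformation to the normal cone of $S$ \cite[Section 5.1]{Fu}, with its projection $q: M \to W$. Let $E$ be the exceptional divisor, and let $\wtil W$ and $\wtil S$ be the strict transforms of $\infty \times W$ and $\Pb^1 \times S$. If $s$ is a local equation of $S$ and $t$ is a coordinate on $\Pb^1$ vanishing at $\infty$, then near $M_\infty$ the blow up has the following two charts:
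$$
\begin{array}{c|ccc}
\text{coordinate ring} & E & \wtil S & \wtil W \\ \hline
\Oc_W[t,u]/(s - tu) & t = 0 & u = 0 & \emptyset \\
\Oc_W[t,v]/(t - sv) & s = 0 & \emptyset & v = 0.
\end{array}
$$
From them one reads off that $M \to \Pb^1_A$ is quasi-smooth, and that
\begin{enumerate}
\item[(a)] $M_\infty = E + \wtil W$ and $q^* S = E + \wtil S$;
\item[(b)] $\wtil W$ is disjoint from $\wtil S$, and $q$ identifies $\wtil W$ with $W$ and $E \cap \wtil W$ with $S$;
\item[(c)] $E \cong \Pb_S(\Oc(S) \oplus \Oc)$, and the divisor $\Sigma := \wtil S \cap E$ on $E$ is a section of $E \to S$ with $\Oc(\Sigma) \vert_\Sigma \cong \Oc(S) \vert_S$ (its equation is $u = s/t$).
\end{enumerate}
Since $t$ is not a zero divisor on $M$ and $q$ is flat away from $M_\infty$, the pullback $q^*T$ is an effective Cartier divisor. We define
$$C := \wtil S + q^* T, \qquad \text{so that} \qquad C + E = q^* D.$$
Both $C$ and $E$ are $D$-schemes via $q$. The morphism $C \to \Pb^1 \times D$ is projective, and $C \to \Pb^1_A$ is quasi-smooth because $C$ is a divisor on $M$. By (a), the fibre $C_\infty$ is the sum of the virtual Cartier divisors
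$$C' := C \cap E \qquad \text{and} \qquad C'' := C \cap \wtil W.$$
\end{cons}

Thus $C$ gives a double point relation in $\PCob^A_*(D)$. We identify its terms.

\begin{lem}\label{TermsLem}
As derived $D$-schemes,
\begin{enumerate}
\item $C_0 \simeq D$ and $C'' \simeq T$;
\item $C'$ is the vanishing locus in $E$ of a section of $\Oc(\Sigma) \otimes \Oc(T)$;
\item $\Pb_{C' \cap C''}(\Oc(C') \oplus \Oc)$ is the vanishing locus in $E$ of a section of $\Oc(T)$.
\end{enumerate}
\end{lem}
\begin{proof}
\begin{enumerate}
\item As $E$ misses $M_0 = W$, the divisor $C = q^*D - E$ restricts to $D$ there. As $\wtil S$ misses $\wtil W = W$, the divisor $C = \wtil S + q^*T$ restricts to $T$ there.

\item The intersection $C \cap E$ is cut out of $E$ by a section of $\Oc(C) \vert_E = \Oc(\Sigma) \otimes \Oc(T)$. Its maps to $D$ through $C$ and through $E$ are homotopic: compose the square of Lemma \ref{SquareLem} with $q: C + E \to D$.

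\item By (b), the divisor $E$ restricts to $S$ on $\wtil W = W$. Hence $C' \cap C'' \simeq S \cap T$, mapping to $D$ through $T$, and $\Oc(C')$ restricts on it to the pullback of $\Oc(S) \vert_D$. By Lemma \ref{SquareLem} we may map $S \cap T$ to $D$ through $S$ instead. By (c), the projective bundle is then $(S \cap T) \times_S E$, which is the vanishing locus of $s_T$ in $E$. \qedhere
\end{enumerate}
\end{proof}

\begin{prop}\label{ResidualProp}
Let $x = e(\Oc(S))$ and $y = e(\Oc(T))$. Then
$$[D \to D] = [T \to D] + U(x,y) \bullet [S \to D] \in \PCob^A_*(D).$$
\end{prop}
\begin{proof}
Let $p: E \to D$ be the structure morphism and let $z = e(\Oc(\Sigma)) \in \PCob^1_A(E)$. Then
\begin{align*}
[D \to D] - [T \to D] &= p_* \big( (F(z,y) - y) \bullet [E \to E] \big) \\
&= p_* \big( U(z,y) \bullet [\Sigma \to E] \big) \\
&= U(x,y) \bullet [S \to D].
\end{align*}
The first equality is the double point relation of $C$, rewritten using Lemma \ref{TermsLem}, (\ref{SectEq}) and the formal group law. The second follows from (\ref{UEq}) and (\ref{SectEq}). The third is the projection formula, since $z$ restricts to $x$ on $\Sigma \cong S$ by (c).
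\end{proof}

\begin{rem}
In $K$-theory one has $U(x,y) = 1 - y = [\Oc(-T)]$, and the formula becomes the relation given by the exact sequence $0 \to \Oc_S(-T) \to \Oc_D \to \Oc_T \to 0$.
\end{rem}

\subsection{Base independence of bivariant algebraic $A$-cobordism}\label{BaseIndSubSect}

It remains to see that the right hand side of the snc relation obeys the recursion of Proposition \ref{ResidualProp}.

\begin{thm}\label{SNCThm}
Let $A$ be a Noetherian ring of finite Krull dimension. Then (\ref{SNCEq}) holds in $\PCob^A_*(D)$ for every $A$-snc divisor $D$. Hence $\Omega^*_A = \PCob^*_A$.
\end{thm}
\begin{proof}
We use the notation of Definition \ref{CobDef}, and write $\mathbf{e} = (e_1,\dots,e_r)$. The map $\zeta$ is additive, and for every power series $H$ it satisfies
\begin{equation}\label{ZetaEq}
\zeta(x_i H) = H(\mathbf{e}) \bullet [D_i \to D].
\end{equation}
Indeed, $(x_i H)_I$ vanishes unless $i \in I$, so $H = \sum_{I \ni i} x^{I \setminus \{i\}} (x_i H)_I$. For $i \in I$, repeated use of (\ref{SectEq}) gives $[D_I \to D] = \mathbf{e}^{I \setminus \{i\}} \bullet [D_i \to D]$. Substituting this in the definition of $\zeta$ proves (\ref{ZetaEq}).

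Given integers $0 \leq m_j \leq n_j$, put
$$T = m_1 D_1 + \cdots + m_r D_r \quad \text{and} \quad G = [m_1]_F \cdot x_1 +_F \cdots +_F [m_r]_F \cdot x_r,$$
so that $e(\Oc(T)) = G(\mathbf{e})$. We prove that $[T \to D] = \zeta(G)$ by induction on $\sum m_j$. Both sides vanish if all $m_j$ are zero. Suppose that the equality holds for $T$ and that $m_i < n_i$. Applying Proposition \ref{ResidualProp} with $S = D_i$ and pushing forward to $D$, we get
\begin{align*}
[D_i + T \to D] &= [T \to D] + U\big(e_i, G(\mathbf{e})\big) \bullet [D_i \to D] \\
&= \zeta\big(G + x_i \, U(x_i, G)\big) \\
&= \zeta(x_i +_F G)
\end{align*}
by (\ref{ZetaEq}) and (\ref{UEq}). This completes the induction, and the case $T = D$ is (\ref{SNCEq}). The ideal defining $\Omega^*_A$ is therefore generated by zero elements.
\end{proof}

\begin{cor}\label{BaseIndCor}
Let $A$ and $B$ be Noetherian rings of finite Krull dimension, and let $X \to Y$ be a morphism both of quasi-projective derived $A$-schemes and of quasi-projective derived $B$-schemes. Then
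$$\Omega^*_A(X \to Y) = \Omega^*_B(X \to Y).$$
\end{cor}
\begin{proof}
By Theorem \ref{SNCThm}, the two sides are $\PCob^*_A(X \to Y)$ and $\PCob^*_B(X \to Y)$. A derived scheme projective over $X$ or over $\Pb^1 \times X$ is quasi-projective over both $A$ and $B$. So Definition \ref{PrecobDef} gives these two graded groups the same generators and the same relations.
\end{proof}

The identification is the identity on cycles, and so it respects pushforwards, pullbacks, products and orientations.

\subsection{Algebraic cobordism for divisorial derived schemes}\label{DivisorialSubSect}

We finish by applying Construction \ref{DefCons} to the theories of \cite[Section 3.2]{An-base}. Let $X \to Y$ be a morphism of finite dimensional Noetherian derived schemes that are \emph{divisorial}, that is, have ample families of line bundles. Call a morphism \emph{formally quasi-smooth} if its cotangent complex has Tor-dimension at most $1$. The ungraded group $\PCob^\bullet(X \to Y)$ is defined as in Definition \ref{PrecobDef}, with formally quasi-smooth morphisms in place of quasi-smooth ones. Euler classes of line bundles are again nilpotent and obey a formal group law $F$ \cite[Theorem 3.15]{An-base}, and this law enters the following definition.

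Let $\Vc_1$ and $\Vc_2$ be the coordinate axes in the $\Zb$-stack $[\Ab^2/\Gb_m^2]$, and let $\Vc = \Vc_1 + \Vc_2$ and $\Vc_{12} = \Vc_1 \cap \Vc_2$. Suppose given a projective morphism $f: V \to X$ and a formally quasi-smooth $Y$-morphism $V \to \Vc \times Y$. Write $V_1, V_2, V_{12}$ for the pullbacks of $\Vc_1, \Vc_2, \Vc_{12}$ along $V \to \Vc$, and $x, y$ for the Euler classes on $V$ of $\Oc(\Vc_1), \Oc(\Vc_2)$. Bivariant algebraic cobordism $\Omega^\bullet(X \to Y)$ is the quotient of $\PCob^\bullet(X \to Y)$ by the relations
\begin{equation}\label{DecompEq}
[V \to X] = [V_1 \to X] + [V_2 \to X] + f_* \Big( \sum_{i,j \geq 1} a_{ij} x^{i-1} y^{j-1} \bullet [V_{12} \to V] \Big).
\end{equation}
This is \cite[Definition 3.18]{An-base}, since $V_{12}$ has normal bundles $\Oc(\Vc_2)$ in $V_1$ and $\Oc(\Vc_1)$ in $V_2$, and $a_{ij} = a_{ji}$.

\begin{thm}\label{DivisorialThm}
The relations (\ref{DecompEq}) hold in $\PCob^\bullet$. Hence $\Omega^\bullet = \PCob^\bullet$.
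\end{thm}
\begin{proof}
For the coordinate axes in $\Ab^2_\Zb$, the schemes, line bundles and sections of Construction \ref{DefCons} and of Lemmas \ref{SquareLem} and \ref{TermsLem} are all $\Gb_m^2$-equivariant. The construction and both lemmas therefore apply to $W = [\Ab^2/\Gb_m^2]$, $S = \Vc_1$, $T = \Vc_2$ and $D = \Vc$.

For $Z \to \Vc$ projective, put $Z_V := Z \times_\Vc V$. Then $Z_V \to V$ is projective, and $Z_V \to Z \times Y$ is formally quasi-smooth, being a base change of $V \to \Vc \times Y$. It follows that $E_V$, $V_1$ and $V_2$ are cycles in $\PCob^\bullet(V \to Y)$, and that $C_V \to \Pb^1 \times V$ gives a double point relation in this group. The identifications in (c) and in Lemma \ref{TermsLem} are over $\Vc$, so they pull back to $V$. The computation of Proposition \ref{ResidualProp} now gives
$$[V \to V] = [V_2 \to V] + U(x,y) \bullet [V_1 \to V] \in \PCob^\bullet(V \to Y).$$
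We have $U(x,y) = 1 + y \sum_{i,j \geq 1} a_{ij} x^{i-1} y^{j-1}$ and $y \bullet [V_1 \to V] = [V_{12} \to V]$. Applying $f_*$ yields (\ref{DecompEq}).
\end{proof}

\end{document}
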